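\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,amsfonts}
\usepackage[all]{xy}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Edge}{Edge}
\DeclareMathOperator{\Det}{Det}

\def\ground{\mathbf k}
\def\Z{\mathbb Z}
\def\S{\mathbb S}
\def\M{\mathbb M}
\def\D{\mathfrak D}
\def\K{\mathfrak K}
\def\O{\mathcal O}
\def\P{\mathcal P}
\def\A{\mathcal A}
\def\R{\mathcal R}
\def\V{\mathcal V}
\def\one{\mathbf 1}
\def\ra{\rightarrow}
\def\Mb{\overline{\M}_{\D}}
\def\FDo{\mathsf F_{\D}\O}
\def\FvDo{\mathsf F^{\vee}_{\D}\O}
\def\CDo{\mathsf C_{\D}\O}

\begin{document}

\title{Dual Feynman transform and bipartite graphs}
\author{Claude}
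\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Chuang and Lazarev that the dual Feynman transform of a twisted modular operad is contractible in positive arity, and is dual to the Getzler--Kapranov Feynman transform in arity zero. The contracting homotopy is composition with the adjoined generator. The duality comes from a single explicit projector on a free modular operad, whose kernel is the ideal of defining relations and whose image is spanned by bipartite graphs. No resolution of the given operad is needed.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

In \cite{Kon} Kontsevich showed how to obtain graph cocycles from a contractible differential graded Frobenius algebra. Chuang and Lazarev \cite{CL} explained this construction in terms of modular operads. To a modular $\D$-operad $\O$ they adjoin a unit $\one$ and an odd bivalent operation $s$ with $s^2=0$ and $d(s)=\one$, and they call the result the \emph{dual Feynman transform} $\FvDo$. Their main theorem \cite[Theorem 1.8]{CL} says that $\FvDo((g,n))$ is contractible for $n>0$, and that the linear dual of $\FvDo((g,0))$ is the vacuum part of the Feynman transform $\FDo$ of Getzler and Kapranov \cite{GeK}.

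The proof in \cite{CL} rests on a description of the operad $\O[s]$, in which $s$ satisfies no relation. This description is first obtained for free $\O$, by regrouping graphs and comparing their automorphism groups. It is then transferred to arbitrary $\O$ through a coequalizer of free operads. After that the relation $s^2=0$ is imposed, and contractibility is deduced from a tensor decomposition of the components with legs. We know of no other proof; the sequel \cite{CL2} refers back to \cite{CL} for the analogous descriptions by trees.

The purpose of this paper is to prove the same theorem, for every cocycle $\D$ and every $\O$, without these intermediate steps. Contractibility is one application of the Leibniz rule and needs no description of $\FvDo$. For the duality, we note that the relation $s^2=0$ and the relations of $\O$ all have the same form: \emph{an edge joining two vertices of the same kind may be contracted}. Contracting all such edges at once is a projector whose kernel is the ideal of relations. Its image is spanned by bipartite graphs, and a bipartite graph without legs is just a stable graph with a copy of $s$ in the middle of every edge.

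The ingredients have the following origins. Coproducts of ordinary operads are commonly described by trees with vertices of two kinds, see Leinster \cite{Lei}, Doubek \cite[\S 2.3]{Dou} and Baez and Otter \cite{BO}; our Lemma \ref{bip} is a modular version of this description. The contraction of edges between stable vertices already occurs in \cite{CL}, where it serves to sort graphs when $\O$ is free, and the identification of the differential through $d(s)=\one$ is also taken from there. The homotopy is the usual one for a module over a dg algebra whose unit is a boundary. The simplification consists in applying the contraction to the decorations themselves, for arbitrary $\O$ and with $s^2=0$ imposed from the start. We use the definitions of \cite{GeK} and \cite{CL}, all recalled below, and no result of \cite{CL}.

\subsection*{Notation and conventions}
The ground field $\ground$ has characteristic zero, and `dg' stands for `differential $\Z/2$-graded'. Signs follow the Koszul rule. Statement numbers in \cite{CL} are those of its first arXiv version.

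Graphs are connected and have labeled legs, which are not counted as edges. Each vertex $v$ has a genus $g(v)$ and a valence $n(v)$. A graph $G$ has \emph{type} $(g,n)$ if it has $n$ legs and $g=\dim H_1(G)+\sum_v g(v)$. A vertex is \emph{stable} if $2g(v)-2+n(v)>0$; by an \emph{unstable} vertex we always mean one of genus $0$ and valence $2$. A \emph{stable graph} has only stable vertices, and an \emph{extended stable graph} may have both kinds. Cycles consisting of unstable vertices are discarded, since components of type $(1,0)$ are required to vanish. If $G$ has a stable vertex, erasing its unstable vertices gives a stable graph $\tilde G$.

An \emph{extended stable $\S$-module} $\V$ consists of dg representations $\V((g,n))$ of $\S_n$ which vanish unless $2g-2+n>0$ or $(g,n)=(0,2)$. It is \emph{stable} if also $\V((0,2))=0$. We write $\V((G))$ for the tensor product, over the vertices $v$ of $G$, of the spaces $\V((g(v),n(v)))$, with inputs indexed by the half-edges at $v$.

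A \emph{cocycle} $\D$ assigns a graded line $\D(G)$ to each stable graph, functorially in isomorphisms, with $\D(G)=\ground$ if $G$ has no edges. For each contraction $f:G\ra G'$ it provides an isomorphism
\[\nu_f:\D(G')\otimes\bigotimes_{v}\D(f^{-1}(v))\ra\D(G),\]
where $v$ runs over the vertices of $G'$, and these are compatible with composition of contractions \cite[\S 4]{GeK}. As in \cite{CL}, one extends $\D$ and $\nu$ to extended stable graphs by erasing unstable vertices: $\D(G)=\D(\tilde G)$, and $\D(G)=\ground$ if $G$ has no stable vertex. We fix $\D$ and put
\[\V\langle G\rangle=\D(G)\otimes\V((G)),\qquad \Mb\V((g,n))=\bigoplus_G\V\langle G\rangle_{\Aut(G)},\]
the sum being over isomorphism classes of extended stable graphs of type $(g,n)$. Substitution of graphs into vertices, using the maps $\nu_f$, makes $\Mb$ a triple. Its algebras are the \emph{extended modular $\D$-operads}, here simply called \emph{operads}. A \emph{modular $\D$-operad} is an operad whose underlying $\S$-module is stable.

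\section{The two transforms}\label{two}

In this section we recall the two objects to be compared. Both involve the contraction of edges in a decorated graph, so we begin with that.

Let $\P$ be an operad, with structure maps $\mu_G:\P\langle G\rangle\ra\P((g,n))$. Let $J\subset\Edge(G)$ and let $f:G\ra G/J$ be the contraction of $J$. Applying $\nu_f^{-1}$, and then $\mu_{f^{-1}(v)}$ at each vertex $v$ of $G/J$, we obtain an even map
\[\P\langle G\rangle\ra\P\langle G/J\rangle,\qquad y\mapsto y/J.\]
These maps commute with isomorphisms of graphs and satisfy
\begin{equation}\label{assoc}
y/\varnothing=y,\qquad (y/J)/J'=y/(J\sqcup J'),\qquad y/\Edge(G)=\mu_G(y).
\end{equation}
The middle identity is the associativity axiom of $\P$, applied at each vertex of $G/(J\sqcup J')$. In particular every composition can be carried out one edge at a time.

We denote by $\P_+$ the operad obtained by adding to $\P((0,2))$ an even $\S_2$-invariant element $\one$, the unit. In a composition, a vertex decorated by $\one$ is erased. From now on $\O$ is an arbitrary modular $\D$-operad.

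\begin{defi}[{\cite[Definition 1.7]{CL}}]
Let $\O[s]$ be the operad obtained by freely adjoining to $\O$ an odd $\S_2$-invariant element $s$ of type $(0,2)$. The \emph{dual Feynman transform} of $\O$ is
\[\FvDo=(\O[s])_+/(s\circ s).\]
Its differential is the derivation which agrees with that of $\O$ on $\O$ and sends $s$ to $\one$.
\end{defi}

The differential respects the relation, since $d(s\circ s)=s-s=0$. Let $\ground s$ be the operad spanned by $s$, with zero compositions. Forgetting differentials, a morphism out of $\O[s]/(s\circ s)$ is the same as a morphism out of $\O$ together with a morphism out of $\ground s$. Composing with the unit produces no new relations, so as graded operads
\begin{equation}\label{coprod}
\FvDo=(\O\sqcup\ground s)_+,
\end{equation}
where $\sqcup$ is the coproduct.

Now let $H$ be a stable graph with edges $e_1,\dots,e_m$. The line $\K(H)=\Det(\Edge(H))$ is the tensor product of one odd line for each edge. We denote its generator by $s_{e_1}\cdots s_{e_m}$, the symbols $s_e$ anticommuting.

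\begin{defi}
The \emph{graph complex} of $\O$ is the dg vector space
\[\CDo((g,n))=\bigoplus_H\bigl(\K(H)\otimes\O\langle H\rangle\bigr)_{\Aut(H)},\]
where $H$ runs over the isomorphism classes of stable graphs of type $(g,n)$, with differential
\begin{equation}\label{partial}
\partial(s_{e_1}\cdots s_{e_m}\otimes x)=
\sum_{i=1}^m(-1)^{i-1}s_{e_1}\cdots\widehat{s_{e_i}}\cdots s_{e_m}\otimes x/e_i
+(-1)^m s_{e_1}\cdots s_{e_m}\otimes dx.
\end{equation}
\end{defi}

The \emph{Feynman transform} \cite[(5.1)]{GeK} is the finite sum
\[\FDo((g,n))=\bigoplus_H\bigl(\K(H)\otimes\D(H)^*\otimes\O((H))^*\bigr)_{\Aut(H)}.\]
Coinvariants are identified with invariants, and the differential is defined to be the adjoint of the internal differential plus the adjoint of the sum of edge contractions. Since $\K(H)^*\cong\K(H)$, this definition reads
\begin{equation}\label{GKdef}
\FDo((g,n))=\CDo((g,n))^*.
\end{equation}
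For this reason the graph complex is also called the coFeynman transform, as in \cite{CW}. If the components of $\O$ are finite dimensional then $\O((H))^*=\O^*((H))$. In general we use $\O((H))^*$, as in \cite[Definition 4.1]{CL}, and no finiteness assumption is needed.

\section{Main theorem}

In this section we compute the coproduct (\ref{coprod}) and deduce the theorem. It costs nothing to replace $\ground s$ by any operad $\A$ concentrated in type $(0,2)$. Let $\R=\O\oplus\A$ be the product operad. In an $\R$-decorated graph the stable vertices carry elements of $\O$ and the unstable vertices carry elements of $\A$.

\begin{defi}
An edge of an extended stable graph is \emph{pure} if its ends are both stable or both unstable; in particular, loops are pure. A graph is \emph{bipartite} if it has no pure edges.
\end{defi}

\begin{lem}\label{bip}
Composition in $\O\sqcup\A$ induces an isomorphism
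\[\bigoplus_{G\ \mathrm{bipartite}}\R\langle G\rangle_{\Aut(G)}\ \cong\ (\O\sqcup\A)((g,n)),\]
where the sum is over isomorphism classes of bipartite graphs of type $(g,n)$.
\end{lem}

\begin{proof}
The coproduct is the quotient of the free operad $\Mb\R$ by the relations which say that the inclusions of $\O$ and $\A$ preserve compositions. By (\ref{assoc}) it suffices to impose these for graphs with one edge. They then read $z=z/e$, where $z$ is a decorated graph whose only edge $e$ is pure. The ideal $I$ which they generate is spanned by the results of substituting $z-z/e$ into one vertex of a decorated graph. Substitution and contraction are defined by the same isomorphisms $\nu_f$, so
\[I=\operatorname{span}\{\,y-y/e\ :\ y\in\R\langle G\rangle,\ e\text{ a pure edge of }G\,\}.\]

Define $\pi:\Mb\R\ra\Mb\R$ by
\[\pi(y)=y/\{\text{all pure edges of }G\},\qquad y\in\R\langle G\rangle.\]
This is well defined because isomorphisms of graphs preserve pure edges. Contracting a pure edge produces a vertex of the same kind as its ends: the numbers $2g(v)-2+n(v)$ add when two vertices merge, and do not change when a loop is contracted. Hence each remaining edge is pure after the contraction if and only if it was pure before. It follows that $\pi$ takes values in the span of bipartite graphs, on which it is the identity. It also follows, by (\ref{assoc}), that $\pi(y/e)=\pi(y)$ for pure $e$, so $\pi(I)=0$. Finally $y-\pi(y)\in I$, as we see by contracting the pure edges one at a time. Thus $\pi$ is a projector with kernel $I$ onto the span of bipartite graphs.
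\end{proof}

For $\A=\ground s$ and $x,y,z\in\O$, the projector acts as follows (legs are not drawn):
\[
\xymatrix@C=2ex{x\ar@{-}[r]&y\ar@{-}[r]&s\ar@{-}[r]&z}\ \longmapsto\
\xymatrix@C=2ex{x\circ y\ar@{-}[r]&s\ar@{-}[r]&z},
\qquad\quad
\xymatrix@C=2ex{x\ar@{-}[r]&s\ar@{-}[r]&s\ar@{-}[r]&z}\ \longmapsto\ 0.
\]

\begin{theorem}\label{main}
Let $\D$ be a cocycle, let $\O$ be a modular $\D$-operad and let $g\geq0$.
\begin{enumerate}
\item If $n>0$ then $\FvDo((g,n))$ is contractible.
\item Placing $s$ in the middle of every edge and composing gives an isomorphism of dg vector spaces
$\phi:\CDo((g,0))\ra\FvDo((g,0))$. Consequently $\FvDo((g,0))^*\cong\FDo((g,0))$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) Let $a\circ x$ denote the result of attaching an element $a$ of type $(0,2)$ to the first leg of $x\in\FvDo((g,n))$. The graph defining this composition has $\D(G)=\ground$, so $\circ$ is an even chain map, and $\one\circ x=x$. By the Leibniz rule
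\[d(s\circ x)+s\circ dx=d(s)\circ x=x.\]
Thus $x\mapsto s\circ x$ is a contracting homotopy.

(2) Take $\A=\ground s$ and let $G$ be a bipartite graph without legs. Every edge of $G$ has exactly one unstable end, and every unstable vertex lies on two edges. So $G$ is obtained from the stable graph $H=\tilde G$ by placing an unstable vertex in the middle of each edge, and every stable graph without legs arises in this way. Isomorphisms of the graphs $G$ are the same as isomorphisms of the graphs $H$. We have $\D(G)=\D(H)$ and, since $s$ is odd and $\S_2$-invariant, the decorations of the unstable vertices make up the line $\K(H)$. Therefore
\[\R\langle G\rangle\cong\K(H)\otimes\O\langle H\rangle\]
equivariantly, and $\phi$ is bijective by (\ref{coprod}) and Lemma \ref{bip}.

Now apply $d$ to $\phi(s_{e_1}\cdots s_{e_m}\otimes x)$. By the Leibniz rule, it either acts on $x$, with the sign $(-1)^m$, or replaces the copy of $s$ on $e_i$ by $\one$, with the sign $(-1)^{i-1}$. In the latter case the vertex carrying $\one$ is erased, and by (\ref{assoc}) we may begin the composition by contracting the restored edge $e_i$. This takes place in $\O$ and replaces $x$ by $x/e_i$. We obtain exactly the terms of (\ref{partial}), so $d\phi=\phi\partial$. The last assertion follows from (\ref{GKdef}).
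\end{proof}

\begin{rem}
The passage from free to arbitrary $\O$ in \cite[Lemma 1.4]{CL} treats the canonical coequalizer $\M_\D\M_\D\O\rightrightarrows\M_\D\O\ra\O$ as split in the category of operads. In general it splits only on the underlying $\S$-modules, since $\O$ need not be a retract of a free operad. One can complete that argument by showing that the functors involved preserve reflexive coequalizers. The proof above has no such step.
\end{rem}

\section{Examples}

In this section we show that Lemma \ref{bip} also gives the other two graph descriptions found in \cite{CL}. Neither is needed for Theorem \ref{main}.

\begin{example}
Let $2g-2+n>0$. In a bipartite graph of type $(g,n)$ an unstable vertex has either two edges, or one edge and one leg. Such a graph is therefore a stable graph with an unstable vertex on every edge and on some of the legs. Regard the other legs as carrying $\one$. Then Lemma \ref{bip} and the Leibniz rule give an isomorphism of dg vector spaces
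\[\FvDo((g,n))\cong(\ground\one\oplus\ground s)^{\otimes n}\otimes\CDo((g,n)).\]
This is the decomposition from which contractibility is deduced in \cite{CL}.
\end{example}

\begin{example}
Let $\A=\ground s\oplus\ground t$, where $s$ is odd, $t$ is even, both are $\S_2$-invariant, $t^2=t$ and $s^2=st=ts=0$. The operad $(\O\sqcup\A)_+$, with $d(s)=\one-t$ and $d(t)=0$, is the Boardman--Vogt resolution of \cite[\S 7]{CL}. By the proof of Theorem \ref{main}(2), its component of type $(g,0)$ is
\[\bigoplus_H\bigl((\ground s\oplus\ground t)^{\otimes\Edge(H)}\otimes\O\langle H\rangle\bigr)_{\Aut(H)}.\]
Thus each edge of a stable graph is colored by $s$ or by $t$. Apart from its internal term, the differential takes each $s$-edge to its contraction minus the same edge recolored by $t$. After multiplying each graph by $-1$ for every $t$-edge, this is the two-colored graph complex of \cite[Proposition 7.6]{CL}.
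\end{example}

\begin{thebibliography}{9}

\bibitem{BO} J.~C. Baez, N. Otter, \emph{Operads and phylogenetic trees}, Theory Appl. Categ. 32 (2017), no. 40, 1397--1453.

\bibitem{CW} A. Carter, B.~C. Ward, \emph{From configuration spaces to graph complexes via $\mathbf{FA}$-modules}, arXiv:2609.04033.

\bibitem{CL} J. Chuang, A. Lazarev, \emph{Dual Feynman transform for modular operads}, Commun. Number Theory Phys. 1 (2007), 605--649; arXiv:0704.2561.

\bibitem{CL2} J. Chuang, A. Lazarev, \emph{Feynman diagrams and minimal models for operadic algebras}, J. London Math. Soc. 81 (2010), no. 2, 317--337.

\bibitem{Dou} M. Doubek, \emph{Gerstenhaber--Schack diagram cohomology from operadic point of view}, arXiv:1101.1896.

\bibitem{GeK} E. Getzler, M.~M. Kapranov, \emph{Modular operads}, Compositio Math. 110 (1998), no. 1, 65--126.

\bibitem{Kon} M. Kontsevich, \emph{Feynman diagrams and low-dimensional topology}, First European Congress of Mathematics, Vol. II, Progr. Math. 120, Birkh\"auser, 1994, 97--121.

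\bibitem{Lei} T. Leinster, \emph{Coproducts of operads, and the $W$-construction}, unpublished note, 2000.

\end{thebibliography}

\end{document}
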